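\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{NaC}{Notation and Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\bbox}{\hfill\rule[-2pt]{5pt}{10pt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
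\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}

\title[Almost Fano 3-folds with sextic del Pezzo fibrations]{On the classification of almost Fano threefolds with sextic del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The works of Jahnke--Peternell--Radloff and Fukuoka sort almost Fano threefolds of Picard rank two with sextic del Pezzo fibrations into 17 classes, two of which were not known to have members. We prove that these two classes are empty, and that one further class, which had been ruled out, does have members. The resulting 16 classes are irreducible and unirational, and they form exactly 14 deformation families. More generally, the sextic del Pezzo fibrations over $\P^1$ with any given anti-canonical degree and Hodge numbers form an irreducible unirational family.
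\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$. A smooth projective threefold $X$ is \textit{almost Fano} when $-K_X$ is nef and big without being ample. Such threefolds are crepant resolutions of singular Fano threefolds, and those of Picard rank two supply many Sarkisov links.

Suppose that $\rho(X)=2$ and that the $K_X$-negative ray defines a del Pezzo fibration $\vp\colon X\to\P^1$. Let $\psi\colon X\to\ol X$ be the morphism onto the anti-canonical model. In \textbf{Case (A)}, $\psi$ contracts a divisor. In \textbf{Case (B)}, $\psi$ is small, and its flop $X^+$ has a $K$-negative contraction $\vp^+$:
\[\xymatrix{
&X\ar[ld]_{\vp}\ar[rd]^{\psi}\ar@{-->}[rr]^{\text{flop}}&&X^+\ar[ld]\ar[rd]^{\vp^+}&\\
\P^1&&\ol X&&V.
}\]
As in \cite{Fuk17}, a \textit{class} consists of the threefolds with given $(-K_X)^3$, given $h^{1,2}(X)$ and given types of contractions. The following results are known.
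\begin{itemize}
\item Jahnke--Peternell--Radloff listed the numerical possibilities in Case (A) \cite{JPR05} and in Case (B) \cite{JPR11}, without the Hodge numbers.
\item Takeuchi \cite{Tak09} classified Case (B) up to deformation when the degree of $\vp$ is not $6$. His list, which also includes Fano threefolds, has 47 types.
\item Fukuoka \cite{Fuk17} gave examples for the ten possibilities that remained open. Nine of them have degree $6$. The proofs of two of them, (B-i-2) and (B-i-3), were corrected in \cite{Fuk19}.
\item In \cite{Fuk18}, Fukuoka attached to a sextic del Pezzo fibration a double covering $B\to\P^1$ and a triple covering $T\to\P^1$. With $b=g(B)$ and $t=g(T)$, he proved that
\begin{equation}\label{eq:inv}
(-K_X)^3=22-6b-4t,\qquad h^{1,2}(X)=b+t.
\end{equation}
We call $(b,t)$ the \textit{type} of $X$.
\item In \cite{Fuk19}, he combined \eqref{eq:inv} with the earlier lists and obtained a table of 17 classes in degree $6$. Fifteen of them have members. No.~11 and No.~15, in which $\vp^+$ is a sextic del Pezzo fibration and the type is $(2,1)$ or $(1,3)$, were left open.
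\end{itemize}
These works do not decide how many deformation families a class of degree $6$ contains. Our main theorem settles both the existence problem and the classification up to deformation in this degree. It also corrects the list.

\begin{thm}\label{thm:main}
For almost Fano threefolds of Picard rank two with a sextic del Pezzo fibration, the following hold.
\begin{enumerate}
\item The classes that have members are exactly the 16 classes of TABLES \ref{table:A} and \ref{table:B}. In particular, No.~11 and No.~15 of \cite{Fuk19} are empty, while (A-3), which was excluded in \cite[Theorem~2.8]{JPR05}, is not.
\item Each of the 16 classes is irreducible and unirational.
\item There are exactly 14 deformation families, one for each type $(b,t)$ with $22-6b-4t>0$. In each family, the class of TABLE \ref{table:B} is open and dense.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{\textbf{Case (A)}}\label{table:A}
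\begin{tabular}{|c|c||c|c|c|c|c|c|}
\hline
Name&No.&$(b,t)$&$(-K_X)^3$&$h^{1,2}$&$\psi$&$\Exc(\psi)$&$\exists$\\ \hline\hline
(A-1)&6&$(1,1)$&12&2&$(g,d)=(1,6)$&$-K_X-2F$&\cite{Fuk17}\\ \hline
(A-3)&--&$(0,4)$&6&4&$(g,d)=(0,3)$&$-K_X-F$&\S\,\ref{ss:A3}\\ \hline
\end{tabular}

\medskip
\caption{\textbf{Case (B)}}\label{table:B}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
No.&$(b,t)$&$(-K_X)^3$&$h^{1,2}$&$V$&$\vp^+$&moduli&$\exists$\\ \hline\hline
1&$(0,0)$&22&0&$B(5)$&$(g,d)=(0,4)$&5&\cite{JPR11}\\ \hline
2&$(0,1)$&18&1&$\Q^3$&$(g,d)=(1,6)$&8&\cite{JPR11}\\ \hline
3&$(1,0)$&16&1&$\P^3$&$(g,d)=(1,6)$&9&\cite{JPR11}\\ \hline
4&$(0,2)$&14&2&$\P^2$&$\deg(\text{disc.})=4$&11&\cite{Fuk17}\\ \hline
5&$(1,1)$&12&2&$\P^1$&$dP_6$&12&\cite{Fuk17}\\ \hline
7&$(2,0)$&10&2&$V(10)$&point&13&\cite{Tak89}\\ \hline
8&$(0,3)$&10&3&$V(9)$&$(g,d)=(0,2)$&14&\cite{Tak89}\\ \hline
9&$(1,2)$&8&3&$B(4)$&$(g,d)=(1,6)$&15&\cite{Fuk17}\\ \hline
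10&$(2,1)$&6&3&$V(10)$&$(g,d)=(1,6)$&16&\cite{Fuk19}\\ \hline
12&$(0,4)$&6&4&$\P^1$&$dP_6$&17&\cite{Fuk17}\\ \hline
13&$(3,0)$&4&3&$\P^1$&$dP_6$&17&\cite{Fuk17}\\ \hline
14&$(1,3)$&4&4&$V(9)$&$(g,d)=(1,6)$&18&\cite{Fuk19}\\ \hline
16&$(2,2)$&2&4&$\P^1$&$dP_6$&19&\cite{Fuk19}\\ \hline
17&$(0,5)$&2&5&$\P^1$&$dP_6$&20&\cite{Fuk17}\\ \hline
\end{tabular}
\end{table}

\begin{center}\textbf{Notation for TABLES \ref{table:A} and \ref{table:B}.}\end{center}
\begin{itemize}
\item The numbers are those of \cite[Table~1]{Fuk19}. The names continue those of \cite{Fuk17}, where (A-2) is a class of degree $5$. $F$ is a fiber of $\vp$.
\item ``$(g,d)$'' stands for the blowing-up of a smooth curve of genus $g$ and degree $d$, and ``point'' for that of a point. In No.~4, $\vp^+$ is a conic bundle with quartic discriminant. ``$dP_6$'' stands for a sextic del Pezzo fibration.
\item $B(m)$ and $V(g)$ are smooth Fano threefolds of Picard rank one. The first has index $2$ and degree $m$, and the second has index $1$ and genus $g$.
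\item The last two columns give the number of moduli $4b+3t+5$ and the source of an example.
\end{itemize}

Theorem \ref{thm:main} rests on a result that needs no positivity of $-K_X$. Let $\mc M_{b,t}$ be the moduli stack of sextic del Pezzo fibrations of type $(b,t)$ over a fixed $\P^1$.

\begin{thm}\label{thm:moduli}
For all $b,t\ge0$, the stack $\mc M_{b,t}$ is non-empty, smooth, irreducible and unirational. Its dimension is $4b+3t+8$, and hence $4b+3t+5$ modulo $\Aut\P^1$.
\end{thm}

We also strengthen the existence statements (B-i-2) and (B-i-3) of \cite{Fuk17}, which correspond to No.~10 and No.~14. The gap described in \cite[Remark~1.3]{Fuk19} is that the threefolds constructed there might instead belong to No.~80 or No.~59 of Cutrone--Marshburn \cite{CM13}. According to \cite{CM26}, these are two of the three cases of their E1-E1 table that are still open.

\begin{thm}\label{thm:CM}
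Let $g\in\{9,10\}$, and let $C\subset V(g)$ be any smooth elliptic curve of degree $6$ such that $\Bl_CV(g)$ is almost Fano with small anti-canonical morphism. Then the flop of $\Bl_CV(g)$ has a sextic del Pezzo fibration. Hence No.~59 and No.~80 of \cite{CM13} do not occur.
\end{thm}

We now outline the proofs. A general deformation of a sextic del Pezzo fibration has at most one node in each fiber. Two such fibrations with the same coverings $B$ and $T$ are locally isomorphic over $\P^1$, so they differ by a torsor under a sheaf of groups whose general fiber is a torus. The monodromy forces every such torsor to come from a cocycle of vector fields. Scaling the cocycle deforms one fibration into the other, and this gives the irreducibility. Since flops deform, each type then contains at most one class of Case (B).

The member of (A-3) is obtained by applying Fukuoka's birational transformation to a curve of genus $4$ on a rational elliptic surface inside a quadric fibration. For the unirationality we use two constructions. If $2b\le t+5$, we modify a standard fibration along lines in its fibers. If $2b\ge t+6$, we take hyperplane sections of a $(\P^1)^3$-fibration built from a vector bundle on $T$.

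Several of the ideas have precedents. The description of sextic del Pezzo surfaces and their families by coverings of degree $2$ and $3$ appears in \cite{Blu10,Kuz21}, and Kresch--Tschinkel \cite{KT19} construct models from such data. The torsor argument is analogous to the abelianization of Higgs bundles \cite{DG02}. The $(\P^1)^3$-fibration is an explicit form of the one in \cite[Theorem~B]{Fuk18}.

\begin{NaC}\leavevmode
\begin{itemize}
\item A \textit{del Pezzo fibration} is a morphism $\vp\colon X\to\P^1$ with connected fibers such that $X$ is a smooth projective threefold, $\rho(X)=2$ and $-K_X$ is $\vp$-ample. It is \textit{sextic} if $K_F^2=6$, and a \textit{quadric fibration} if $K_F^2=8$.
\item We write $H=-K_X$ and $k=H^3$. The letter $F$ denotes the class of a fiber on any variety over $\P^1$.
\item $\Theta_X$ is the tangent sheaf, $\Q^3$ is the smooth quadric threefold, $\F_n$ is the Hirzebruch surface, and $\P(\mc E)=\Proj\Sym\mc E$.
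\item A subset of $\mc M_{b,t}$ is \textit{unirational} if it contains, as a dense subset, the members of a family over a Zariski open subset of an affine space. Such a subset is irreducible.
\item Numbered statements of \cite{JPR05,Fuk17,Fuk18,Fuk19} refer to the arXiv versions.
\end{itemize}
\end{NaC}

\section{Preliminaries}

\subsection{Associated coverings}
The smooth sextic del Pezzo surface is toric, and its six lines form a hexagon. Its automorphism group is $(\C^*)^2\rtimes G$, where $G=\mathfrak S_2\times\mathfrak S_3$ is the symmetry group of the hexagon. The factor $\mathfrak S_2$ permutes the two triples of disjoint lines. The factor $\mathfrak S_3$ permutes the three pairs of opposite lines, or equivalently the three pencils of conics.

Let $\vp\colon X\to\P^1$ be a sextic del Pezzo fibration and $U\subset\P^1$ its set of regular values. The triples and the pairs define \'etale coverings of $U$, whose smooth completions are $B$ and $T$. They are connected because $\rho(X)=2$. The lines in the smooth fibers are parametrized by the part of $B\times_{\P^1}T$ over $U$.

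\begin{thm}[{\cite[Theorems~3.2, 3.5]{Mor82}, \cite[Theorems~A, D]{Fuk18}}]\label{thm:basic}
We have $\Pic X=\Z H\oplus\Z F$, and \eqref{eq:inv} holds. Every fiber of $\vp$ is one of the following eight surfaces.
\begin{enumerate}
\item The six sextic del Pezzo surfaces with at worst Du Val singularities. Their singularities are $\varnothing$, $A_1$ (two surfaces), $2A_1$, $A_2$ and $A_1+A_2$.
\item The two non-normal sextic del Pezzo surfaces that are not cones (see \cite{Rei94,AF03}). One is obtained from $\F_2$ by mapping the negative section $2:1$ onto a line. The other is obtained from $\F_4$ by identifying the negative section with a fiber.
\end{enumerate}
\end{thm}

By \eqref{eq:inv}, the type is determined by $k$ and $h^{1,2}(X)$, so it is a deformation invariant of $X$. The Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\chi(mH+nF)=\frac{k}{12}m(m+1)(2m+1)+2m+1+n\bigl(1+3m(m+1)\bigr).
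\end{equation}

\begin{lem}\label{lem:aut}
Let $S$ be one of these surfaces. Then $\dim\Aut S$ is $2$ if $S$ is smooth, is $3$ if its only singularity is one $A_1$ point, and is at least $4$ otherwise.
\end{lem}
\begin{proof}
In the Du Val case, $\dim\Aut S-2$ is the total Milnor number; see the table in \cite{CP21}. In the non-normal case, an automorphism of the normalization descends to $S$ if it fixes the glued curves pointwise. The automorphisms of $\F_n$ over $\P^1$ fix the negative section and form a group of dimension $n+2$. For $n=4$, fixing a fiber pointwise imposes two conditions.
\end{proof}

\subsection{Quadric fibrations with tri-sections}

\begin{prop}[{\cite[Proposition~3.5]{Fuk17}, \cite[Proposition~2.1]{Fuk18}}]\label{prop:QT}
Let $W\to\P^1$ be a quadric fibration and $T\subset W$ a smooth irreducible curve of degree $3$ over $\P^1$. Let $E$ be the exceptional divisor of $Z=\Bl_TW$, and suppose that $-K_Z$ is nef and big over $\P^1$. Then there are maps
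\[W\longleftarrow Z\dra Y\overset{\mu}{\longrightarrow}X\]
over $\P^1$ such that $Z\dra Y$ is the identity or a flop, $X$ is a sextic del Pezzo fibration, and $\mu$ is the blowing-up of a section. Moreover,
\[\mu^*(-K_X)\equiv\tfrac32(-K_Y)-\tfrac12E_Y+cF,\qquad c=\tfrac18\bigl(4(-K_W).T-8g(T)-(-K_W)^3\bigr).\]
Conversely, every sextic del Pezzo fibration with a chosen section arises in this way.
\end{prop}

On a general fiber, the three exceptional curves over $T$ become members of the three pencils of conics, and the two rulings of the quadric correspond to the two triples of lines. So the coverings of $X$ are $T$ and the double covering that parametrizes the rulings of $W$.

We have $X=\Proj_{\P^1}\bigoplus_m p_*\mc O_Z(m(-3K_Z-E))$, where $p\colon Z\to\P^1$ is the projection. Thus a family of pairs $(W,T)$ gives an algebraic family of fibrations $X$ over a dense open subset of its base. It gives a holomorphic family near every point, since threefold flops and $K$-negative contractions extend to small deformations \cite[11.10, 11.4]{KM92}.

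Recall that a general triple covering of genus $t$ lies on the surface $\F=\F_0$ ($t$ even) or $\F=\F_1$ ($t$ odd), where it moves in a free linear system $|T|$ of dimension $2t+7$.

\begin{lem}\label{lem:std}
Let $T\subset\F$ be a smooth member of this system, and let $f\in H^0(\mc O_{\P^1}(2b+2))$ have simple zeros. Then there is a sextic del Pezzo fibration $X_{f,T}$ whose coverings are $B=\{y^2=f\}$ and $T$.
\end{lem}
\begin{proof}
Write $\F=\P(\mc G)$ and $\mc G'=\Sym^2\mc G\otimes\det\mc G^{-1}$. The Veronese map identifies $\F$ with $\{q=0\}\subset\P(\mc G')$, where $q\in H^0(\Sym^2\mc G')$ is everywhere non-degenerate. Set
\[W=\{q=fz^2\}\subset\P(\mc G'\oplus\mc O(b+1)),\]
where $z$ is the coordinate of the last summand. This threefold is smooth, its fibers are integral, and its rulings are parametrized by $B$. Hence it is a quadric fibration. Each fiber of $T\subset\F=W\cap\{z=0\}$ is a subscheme of length $3$ of a smooth conic, so it is cut out by quadrics. Therefore Proposition \ref{prop:QT} applies.
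\end{proof}

\subsection{Anti-canonical models}

\begin{thm}\label{thm:antican}
Let $X$ be an almost Fano threefold with $\rho(X)=2$.
\begin{enumerate}
\item \textup{(\cite{Rei83})} A general member of $|-K_{\ol X}|$ is a K3 surface with at worst Du Val singularities.
\item \textup{(Wilson, Paoletti, Minagawa; see \cite[Proposition~1.8]{JPR05})} Suppose that $\psi$ contracts a divisor $D$ onto a curve $\G$. Then $\G$ is a smooth curve of cDV points, $X=\Bl_\G\ol X$, and $D\to\G$ is a conic bundle whose fibers $l$ satisfy $D.l=-2$.
\end{enumerate}
\end{thm}

If $X$ has a del Pezzo fibration, then $\vp$ is finite on the fibers of $\psi$. So (2) always applies in Case (A). The numerical part of the next lemma follows \cite[\S2]{JPR05}.

\begin{lem}\label{lem:numA}
Let $X$ be a sextic del Pezzo fibration in Case (A). Put $g=g(\G)$ and $d=-K_{\ol X}.\G$. Then one of the following holds.
\begin{enumerate}
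\item $k=12$, $D\sim H-2F$, $(g,d)=(1,6)$ and $D\simeq\G\times\P^1$.
\item $k=6$, $D\sim H-F$ and $(g,d)=(0,3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $D\sim xH-yF$ with $x>0$. The equalities $D.l=-2$, $H^2.D=0$ and $H.D.F=6x$ give
\[y(F.l)=2,\qquad kx=6y,\qquad d=3xy.\]
By Serre duality, $1-g=\chi(\mc O_D)=1+\chi((x-1)H-yF)$. Hence \eqref{eq:RR} yields
\[1-g=2x-y+\tfrac y2(x-1)(2x-1)-3yx(x-1).\]
If $y=2$, then $D\to\G\times\P^1$ is finite of degree one, so it is an isomorphism. Thus $\G\in|-xK_F|$ and $1-g=-3x(x-1)$. Comparing the two formulas gives $(x-1)^2=0$, and we obtain (1).

If $y=1$, then, as $k$ is even, either (2) holds or $k=2$, $x=3$ and $g=d=9$. We exclude the latter case.

First we show that $|H|$ is free. A prime divisor $A\ne D$ is a non-negative combination of $H$ and $F$, so $H^2.A\ge2$. Since $H-D$ is not effective, every member of $|H|$ is prime. A quadratic relation among the four sections of $H$ would have rank $3$ or $4$. It could be written as $l_1l_2=l_3l_4$ with $l_1$ proportional to neither $l_3$ nor $l_4$, which is impossible. Thus $\Sym^2H^0(H)\to H^0(2H)$ is injective, and it is bijective because both spaces have dimension $10$. The system $|2H|$ is free by Theorem \ref{thm:antican}~(1), since $H^1(H)=0$ and twice a nef and big divisor on a K3 surface is free \cite{SD74}. Hence $|H|$ is free.

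It follows that $\ol X$ is a double covering $\{w^2=s_6\}$ of $\P^3$. Its singular curve $\G$ lies in $\{w=0\}$, and so it is embedded in $\P^3$. As $h^0(\mc O_\G(3))=19$, there is a cubic surface $S=\{s_3=0\}$ containing $\G$. Since $3H-D\sim F$, the divisors of $w$ and $s_3$ on $X$ are $D+F_0$ and $D+F_1$, for two distinct fibers $F_0$ and $F_1$. Therefore $\{s_3=s_6=0\}=\G$ as sets.

If $S$ were singular at $p\in\G$, then $s_3\in\mathfrak m_p\mc I_\G$, and $F_1$ would contain the $K_X$-trivial curve $\psi^{-1}(p)$. So $S$ is smooth along $\G$. By B\'ezout's theorem, $s_6$ cuts out $2\G$ on $S$. Then $\G^2=27$ and $K_S.\G=-9$, which give $g=10$. This is a contradiction.
\end{proof}

The next lemma uses Koll\'ar's construction of flops by involutions \cite{Kol89}.

\begin{lem}\label{lem:flop}
Let $\{X_\e\}$ be a family of almost Fano sextic del Pezzo fibrations over a smooth pointed curve. Suppose that $X_\e$ is in Case (B) for $\e\ne0$. For $\e\neq0$ near $0$, the following hold.
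\begin{enumerate}
\item If $X_0$ is in Case (B), then $X_0$ and $X_\e$ belong to the same class.
\item If $X_0$ is in Case (A), then $X_\e^+$ has a del Pezzo fibration.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Psi\colon\mc X\to\ol{\mc X}$ be the relative anti-canonical morphism of the family. It is small, and the fibers of $\ol{\mc X}$ are the $\ol X_\e$ by Kawamata--Viehweg vanishing. Let $\ol F$ be the image of the preimage in $\mc X$ of a point of $\P^1$. Then $\mc X=\Proj\bigoplus_m\mc O_{\ol{\mc X}}(m\ol F)$.

The singular points of $\ol X_0$ are cDV. Near each of them, $\ol{\mc X}$ has an analytic equation $w^2=h(x,y,z,\e)$. Let $\iota$ be the involution $w\mapsto-w$. The divisor $\ol F+\iota\ol F$ comes from the smooth quotient, so it is principal. Hence $\mc X^+=\Proj\bigoplus_m\mc O_{\ol{\mc X}}(-m\ol F)$ exists, and locally over $\ol{\mc X}$ it is given by $\iota\circ\Psi$. In particular it is a smooth projective family. Its fiber over $\e$ is the flop of $X_\e$ whenever $X_\e$ is in Case (B). In the situation of (2), $\iota$ preserves the singular curve $\G$ of $\ol X_0$, so the central fiber is $\Bl_\G\ol X_0=X_0$.

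The $K$-negative contraction of the central fiber of $\mc X^+$ extends to the nearby fibers \cite[11.4]{KM92}. If it is birational, its exceptional divisor $E$ extends as well, because $H^1(\mc O(E))=0$. The type of the contraction and its numerical data are read off from intersection numbers of $K$, $E$ and the pull-back of an ample generator. So they are locally constant, and both assertions follow.
\end{proof}

\section{Deformations}

\subsection{Infinitesimal deformations}
Let $\vp\colon X\to\P^1$ be a sextic del Pezzo fibration. Its deformations with fixed target are governed by the hypercohomology groups $\T^i_\vp$ of the complex
\[\Theta_\vp=[\Theta_X\to\vp^*\Theta_{\P^1}],\]
placed in degrees $0$ and $1$ \cite{Hor74}. Put $\mc T^i=R^i\vp_*\Theta_\vp$. Then $\mc L:=\mc T^0$ is the rank two bundle of vertical vector fields. For a fiber $S$, put $\T^i_S=\Ext^i(\Omega_S,\mc O_S)$. This is the hypercohomology of $\Theta_\vp|_S$.

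\begin{lem}\label{lem:inf}\leavevmode
\begin{enumerate}
\item $\T^2_\vp=0$, and there is an exact sequence
\begin{equation}\label{eq:T1}
0\to H^1(\mc L)\to\T^1_\vp\to H^0(\mc T^1)\to0.
\end{equation}
\item For every fiber $S$, we have $\T^2_S=0$ and $\dim\T^1_S=\dim\Aut S-2$. The restriction $\T^1_\vp\to\T^1_S$ is surjective.
\item $\mc M_{b,t}$ is smooth of dimension $4b+3t+8$.
\end{enumerate}
\end{lem}
\begin{proof}
For $m\gg0$, the divisor $H+mF$ is ample. The Akizuki--Nakano vanishing theorem gives
\[H^2(\Theta_X(mF))=H^2(\Omega_X^2(H+mF))=0.\]
Hence $R^2\vp_*\Theta_X=0$. Since $R^i\vp_*\mc O_X=0$ for $i>0$, we get $\mc T^i=0$ for $i\ge2$. The smooth fibers are rigid, so $\mc T^1$ is a torsion sheaf. The Leray spectral sequence now gives (1).

By base change, the fiber $S$ over $p$ satisfies $\T^2_S=0$ and $\T^1_S=\mc T^1\otimes\C(p)$. The Euler characteristic $\dim\T^0_S-\dim\T^1_S$ does not depend on $p$, so it equals $2$. This proves (2).

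Finally, $c_1c_2=24$ and $c_3=6-2h^{1,2}(X)$. Therefore
\[\chi(\Theta_X)=\tfrac k2-19+\tfrac12c_3=-(4b+3t+5).\]
Together with $\chi(\vp^*\Theta_{\P^1})=3$, this gives (3).
\end{proof}

\begin{defi}
A sextic del Pezzo fibration is \textit{Lefschetz} if each singular fiber has exactly one singular point, and this point is of type $A_1$.
\end{defi}

\begin{prop}\label{prop:lef}
The Lefschetz fibrations form a dense open substack of $\mc M_{b,t}$.
\end{prop}
\begin{proof}
Openness is clear. Let $P\to\mc M_{b,t}$ be a smooth morphism from a variety. We obtain a family of surfaces over $P\times\P^1$, whose Kodaira--Spencer map is surjective at every point by Lemma \ref{lem:inf}~(2).

Fix a surface $S$ of Theorem \ref{thm:basic}. The locus in $P\times\P^1$ over which the fiber is isomorphic to $S$ is constructible. Over a dense open subset of each of its components, the family is \'etale locally trivial. There the tangent space of the locus lies in the kernel of the Kodaira--Spencer map. So the locus has codimension at least $\dim\Aut S-2$. By Lemma \ref{lem:aut}, this number is at least $2$ unless $S$ is smooth or has a single node. The loci of the five other surfaces therefore do not dominate $P$.
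\end{proof}

\subsection{Local models}
Consider the following families over the $s$-line. In (I) we take the closure, with $x,y,z$ affine coordinates on the three factors.
\begin{align*}
\text{(I)}\quad&\{x+y+z+sxyz=0\}\subset(\P^1)^3,\\
\text{(II)}\quad&\{x_1^2-x_0x_2=sz^2,\ x_1v_1=zv_0\}\subset\P^3\times\P^1.
\end{align*}

\begin{lem}\label{lem:local}
Let $X$ be a Lefschetz fibration, $p$ a critical value, and $s$ any local coordinate at $p$.
\begin{enumerate}
\item Over a small disc around $p$, $X$ is isomorphic to (I) or (II). The sheaf $\mc T^1$ has length one at $p$.
\item The monodromy of (I) is the generator of $\mathfrak S_2\subset G$. That of (II) is a transposition in $\mathfrak S_3\subset G$.
\item In both models, every element of $G$ that commutes with the monodromy is induced by an automorphism over the $s$-line.
\end{enumerate}
\end{lem}
\begin{proof}
In (I), put $x'=(1+\sqrt s\,x)/(1-\sqrt s\,x)$, and define $y'$ and $z'$ likewise. For $s\ne0$ the equation becomes $x'y'z'=1$. The monodromy is the inversion of this torus, which sends each line to the opposite one. The permutations of $x,y,z$ and the map $(x,y,z)\mapsto(-x,-y,-z)$ induce all of $G$.

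The model (II) is the blowing-up of a family of quadrics along the two sections $\{x_1=z=0\}$. Its monodromy fixes the two exceptional lines and exchanges the rulings, so it is a transposition in $\mathfrak S_3$. The centralizer has order $4$. It is generated by the automorphisms $(z,v_1)\mapsto(-z,-v_1)$ and $x_0\leftrightarrow x_2$. This proves (2) and (3).

Both total spaces are smooth, and each central fiber $S$ has a single node. So the Kodaira--Spencer class at $s=0$ is non-zero. By Lemmas \ref{lem:aut} and \ref{lem:inf}, $\dim\T^1_S=1$, and hence both families are miniversal. Their monodromies differ, so their central fibers are the two one-nodal surfaces.

Thus, near $p$, $X$ is the pull-back of one of the models by a map $s\mapsto su(s)$. We have $u(0)\ne0$ because $X$ is smooth. Each model has a $\C^*$-action of weight $-2$ on $s$, with weight $1$ on $x,y,z$ in (I) and on $z,v_1$ in (II). Acting by $\sqrt{u(s)}$ identifies the pull-back with the model itself. Finally, the stalk of $\mc T^1$ is generated by the image of $\partial_s$, and the $\C^*$-action lifts $s\partial_s$. So this stalk has length one.
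\end{proof}

For a Lefschetz fibration, $B$ and $T$ are therefore simply branched over disjoint sets of $2b+2$ and $2t+4$ points, and these points are the critical values. The monodromy group is all of $G$.

Let $\Lambda$ be the local system on $U$ formed by the cocharacter lattices of the tori $\Aut^0(X_u)$. Then $\mc L|_U=\Lambda\otimes\mc O_U$. An element $r\in G$ of order $6$ acts on the lattice with $r-1=r^2$. Hence \textit{the invariants and the coinvariants of $\Lambda$ both vanish.}

\begin{lem}\label{lem:h1}
For a Lefschetz fibration, $h^1(\mc L)=2b+t+2$.
\end{lem}
\begin{proof}
A global section of $\mc L$ acts linearly on $\vp_*\mc O_X(H)$, with constant characteristic polynomial. Over $U$, the eigenvalues are its pairings with the weights of the torus, and these weights span the character lattice. So the section is a flat section of $\Lambda\otimes\C$, and it vanishes. Thus $\dim\T^1_\vp=4b+3t+8$. Since $h^0(\mc T^1)=2b+2t+6$, the claim follows from \eqref{eq:T1}.
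\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{prop:torsor}
Let $X$ and $X'$ be Lefschetz fibrations whose double coverings are isomorphic over $\P^1$, and likewise their triple coverings. Then $X$ and $X'$ are members of a holomorphic family of Lefschetz fibrations over $\C$.
\end{prop}
\begin{proof}
We use the analytic topology. Isomorphisms of the coverings identify the two local systems of hexagons over $U$, and we fix such an identification. Let $\mc A$ be the sheaf on $\P^1$ of automorphisms of $X$ over the base that preserve each line of each smooth fiber. It is abelian, and $\mc A|_U=\Lambda\otimes\mc O_U^*$. Let $\mc I$ be the sheaf of isomorphisms from $X$ to $X'$ over the base that induce the fixed identification.

The sheaf $\mc I$ has sections near every point. Over $U$ this holds because both families are locally trivial and $G$ acts on the fiber. Near a critical value, Lemma \ref{lem:local}~(1) and (2) give some isomorphism over the base. Its effect on hexagons differs from the fixed identification by an element that commutes with the monodromy, and Lemma \ref{lem:local}~(3) corrects it. Thus $\mc I$ is an $\mc A$-torsor, and $X'$ is obtained by regluing $X$ with the class $[\mc I]\in H^1(\P^1,\mc A)$.

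The time-one flow defines a homomorphism $\exp\colon\mc L\to\mc A$. Let $\mc K$ be its kernel and $\mc A^0$ its image. Over $U$ we have $\mc K=\Lambda$ and $\mc A^0=\mc A$. As $\P^1\setminus U$ is finite, $H^1(\mc A^0)\to H^1(\mc A)$ is surjective. For the same reason, and by Poincar\'e duality,
\[H^2(\P^1,\mc K)=H^2_c(U,\Lambda)=H_0(U,\Lambda)=0.\]
It follows that $H^1(\mc L)\to H^1(\mc A)$ is surjective.

Choose a \v Cech cocycle $(v_{ij})$ of $\mc L$ whose class maps to $[\mc I]$. Regluing $X$ by $\exp(\lambda v_{ij})$, for $\lambda\in\C$, gives a holomorphic family of compact complex manifolds $X_\lambda\to\P^1$ with $X_0=X$ and $X_1\simeq X'$. Each $X_\lambda$ is locally isomorphic to $X$ over $\P^1$. So $-K_{X_\lambda}$ is relatively ample and $X_\lambda$ is projective. Since $b_2(X_\lambda)=b_2(X)=2$, it is a Lefschetz fibration.
\end{proof}

\begin{prop}\label{prop:irr}
The stack $\mc M_{b,t}$ is non-empty and irreducible.
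\end{prop}
\begin{proof}
It is non-empty by Lemma \ref{lem:std}. Since it is smooth, we only need to prove that it is connected.

Let $\mc H$ be the Hurwitz space of pairs $(B,T)$ of connected, simply branched coverings of degrees $2,3$ and genera $b,t$, with disjoint branch loci. It is finite and \'etale over the space of pairs of branch divisors. By the theorem of Clebsch and Hurwitz, it is irreducible.

Let $P\to\mc M_{b,t}$ be a smooth morphism from a variety, with image in the Lefschetz locus. The critical values and the monodromy define a morphism $P\to\mc H$. By Lemma \ref{lem:local}, the map $\T^1_\vp\to H^0(\mc T^1)$ records the first order motion of the critical values. It is surjective by \eqref{eq:T1}, so $P\to\mc H$ is dominant.

By Proposition \ref{prop:lef}, every connected component of $\mc M_{b,t}$ thus dominates $\mc H$. Any two components contain Lefschetz fibrations with the same coverings, and they coincide by Proposition \ref{prop:torsor}.
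\end{proof}

\subsection{Case (B)}\label{ss:B}
By \eqref{eq:inv}, the type of an almost Fano fibration is one of the 14 types of TABLE \ref{table:B}. For each of them, the reference in the table provides a member of the listed class; see \cite[Table~1, Theorem~1.1]{Fuk19}.

Some of these references use the list of \cite{JPR05} to see that $\psi$ is small, so we check this point. By Lemma \ref{lem:numA}, only $k=12$ and $k=6$ are in question. For No.~5 and No.~10, smallness is proved directly in \cite[\S3.6]{Fuk17} and \cite[Theorem~1.1]{Fuk19}. The example of No.~12 in \cite[\S3.8]{Fuk17} has a $K_X$-trivial section $C$ such that $-K_Y$ is nef on $Y=\Bl_CX$. If it were in Case (A), then $D\sim H-F$ would contain $C$, and $-K_Y-F$ would be effective. This is impossible, because $(-K_Y)^2.(-K_Y-F)=4-5<0$.

Now let $\mc M^B\subset\mc M_{b,t}$ be the locus of Case (B). Pluri-anti-canonical sections of an almost Fano threefold extend to its deformations. So it is an open condition that $-K_X$ is nef and big and contracts no divisor. No Fano threefold of Picard rank two has a sextic del Pezzo fibration \cite{MM81}. Hence $\mc M^B$ is open, and it is dense and irreducible by Proposition \ref{prop:irr}. By Lemma \ref{lem:flop}~(1), all its members belong to one class, namely that of the known example.

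Thus TABLE \ref{table:B} contains every class of Case (B) that has a member. In particular, No.~11 and No.~15 are empty. Since the type is a deformation invariant, Theorem \ref{thm:main}~(3) follows as well. \bbox

\subsection{Case (A)}\label{ss:A}
Let $X$ be in Case (A). By Lemma \ref{lem:numA} and \eqref{eq:inv}, its type is $(1,1)$, $(0,4)$ or $(2,1)$. By \S\,\ref{ss:B}, $X$ is a limit of members of the class of TABLE \ref{table:B} with the same type. Lemma \ref{lem:flop}~(2) shows that $\vp^+$ is a del Pezzo fibration for this class. This fails for the type $(2,1)$. Hence $X$ belongs to (A-1) or (A-3). \bbox

\section{Constructions}

\subsection{Case (A-3)}\label{ss:A3}
The following proposition finishes the proof of Theorem \ref{thm:main}~(1).

\begin{prop}\label{prop:A3}
The class (A-3) has a member.
\end{prop}
\begin{proof}
Let $S\subset\Q^3$ be a smooth quadric section. A general plane of $\P^4$ meets $\Q^3$ in a smooth conic and $S$ in four points. Let $W$ be the blowing-up of $\Q^3$ along this conic, and $M$ the pull-back of the hyperplane class. Then $W$ is a quadric fibration with two singular fibers, $-K_W=2M+F$ and $(-K_W)^3=40$.

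The preimage $R\in|2M|$ of $S$ is the blowing-up of the four points. It is an elliptic surface with fiber $f=-K_R$, given by a Lefschetz pencil on $S$. All its fibers are integral. Indeed, a reducible fiber would have two components meeting once, which contradicts the adjunction formula.

Let $e\subset R$ be one of the four exceptional curves. On $R$ we have
\[M^2=M.f=4,\qquad M.e=f^2=0,\qquad e.f=1,\qquad e^2=-1.\]
The image of $e$ lies on no line of $S$, since such a line would be contained in a fiber. So the blowing-up of $S$ at this point alone is a smooth cubic surface. On it, $M-2e$ is the class of the conics residual to the line $e$. Hence $M-2e$ is nef on $R$.

As the fibers of $R$ are integral, contracting $e$ gives a del Pezzo surface of degree one, whose anti-canonical class pulls back to $e+f$. Let $T\in|3(e+f)|$ be a smooth irreducible curve. Then
\[g(T)=4,\qquad T.f=3,\qquad -K_W.T=27.\]

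On $Z=\Bl_TW$, the proper transform $R_Z\simeq R$ belongs to $|-K_Z-F|$. A curve in a fiber of $Z$ either is not contained in $R_Z$, or is a fiber of $R_Z$ and has anti-canonical degree $5$. So $-K_Z$ is nef and big over $\P^1$, and the $K_Z$-trivial curves in the fibers are disjoint from $R_Z$. Proposition \ref{prop:QT} gives a sextic del Pezzo fibration $X$ of type $(0,4)$, with $c=(108-32-40)/8=9/2$. The map $Z\dra Y$ is an isomorphism near $R_Z$. Therefore
\[\mu^*(-K_X)|_R\equiv\tfrac32(2M+f-T)-\tfrac12T+\tfrac92f=3(M-2e).\]

Let $D\subset X$ be the image of $R$. Then $-K_X\sim D+F$, and $-K_X|_D$ is nef by the last formula. Hence $-K_X$ is nef. It is big, because $(-K_X)^3=6$. Finally $(-K_X)^2.D=9(M-2e)^2=0$, so $\psi$ contracts $D$.
\end{proof}

\begin{prop}\label{prop:A3irr}
The class (A-3) is unirational.
\end{prop}
\begin{proof}
Let $X$ be any member. Since $H\sim D+F$ and $H^1(X,F)=0$, every section of $H|_D=\psi^*\mc O_{\P^1}(3)$ extends to $X$. So $|H|$ is free. Its image in $\P^5$ has degree $6$ or $3$. A threefold of degree $3$ spanning $\P^5$ is covered by planes, and this would give a divisor $A$ on $X$ with $0<H^2.A\le2$. But $H^2.A$ is always divisible by $6$. So the degree is $6$, and $\ol X$ is a complete intersection $\{Q_2=Q_3=0\}$ of a quadric and a cubic \cite[Propositions~1.3, 1.7]{JPR05}.

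The curve $\G$ is a twisted cubic. Let $\Pi=\{u=v=0\}$ be its span, with $\vp=(u:v)$. As $|H-D|$ is free, $\ol X\cap\Pi=\G$ as sets. So $q_2=Q_2|_\Pi$ and $q_3=Q_3|_\Pi$ meet only along $\G$. On a smooth quadric surface no multiple of $\G$ has bidegree $(3,3)$. Thus $q_2$ defines a cone with vertex on $\G$, and $q_3$ cuts out $2\G$ on it. All such cones are equivalent under $\Aut\G$, and the cone determines $q_3$ up to a scalar and multiples of $q_2$. Hence we may take $\G$, $q_2$ and $q_3$ to be the same for all members.

Along $\G$ we have $dq_3=\lambda\,dq_2$, for a fixed rational section $\lambda$ of $\mc O_{\P^5}(1)|_\G$. The variety $\{Q_2=Q_3=0\}$ is singular along $\G$ if and only if
\[\partial_uQ_3=\lambda\,\partial_uQ_2\quad\text{and}\quad\partial_vQ_3=\lambda\,\partial_vQ_2\quad\text{on }\G.\]
These conditions are linear. So the pairs $(Q_2,Q_3)$ that extend $(q_2,q_3)$ and satisfy them form an affine space.

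Over the open subset where we get a threefold with hypersurface double points along $\G$, the blowing-ups along $\G$ form a flat family. It is a further open condition that the blowing-up is smooth and that $(u:v)$ is a sextic del Pezzo fibration on it. The members of the resulting family are exactly those of (A-3).
\end{proof}

\begin{rem}
Step (1.c) in the proof of \cite[Theorem~2.8]{JPR05} excludes this class by taking the cubic $Q_3$ to be singular along $\G$. Such a choice is not possible here. The section $\lambda$ has a pole at the vertex of the cone, so it cannot be removed by adding a multiple of $Q_2$ to $Q_3$.
\end{rem}

\subsection{Case (A-1)}\label{ss:A1}
We show that every member of (A-1) is given by the construction of \cite[\S3.7]{Fuk17}, and that the class is unirational.

Let $X$ be a member. Then $D\simeq\G\times\P^1$ by Lemma \ref{lem:numA}. Apply the converse part of Proposition \ref{prop:QT} to a section $\{\mathrm{pt}\}\times\P^1\subset D$. The proper transform $D_Y\simeq D$ belongs to $|-K_Y-2F|$, and its fibers contain no rational curve. So it is disjoint from the flopping curves, and $D_Z$ meets each fiber of $E\to T$ in one reduced point. Hence $D$ is embedded in $W$ as a member of $|-K_W-2F|$ containing $T$.

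Choose a relative hyperplane class $M$ on $W$ such that $M|_D$ is the pull-back of a divisor $M_0$ of degree $4$ on $\G$. Restriction to $D$ identifies the direct image of $\mc O_W(M)$ with $H^0(\G,M_0)\otimes\mc O_{\P^1}$. So $W$ is a divisor in $\P^3\times\P^1$ containing $\G\times\P^1$. It has $2b+2=4$ singular fibers, so its bidegree is $(2,1)$. Thus $W$ is the pencil of quadrics through the elliptic quartic $\G$. Since $g(T)=1$, adjunction on $\G\times\P^1$ shows that $T$ is the graph of a morphism $\G\to\P^1$ of degree $3$.

Such a morphism is the projection from a line through some point $p\in\G$. So $(W,T)$ is given by a point $p\in\P^3$, two quadratic forms vanishing at $p$, and two linear forms vanishing at $p$. The data for which $\G$ is smooth and the morphism has degree $3$ form an open subset of a vector bundle over $\P^3$. By \cite[\S3.7]{Fuk17}, each of them yields a member of (A-1). The remarks after Proposition \ref{prop:QT} now show that (A-1) is unirational. \bbox

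\subsection{Unirationality for $2b\le t+5$}\label{ss:uni1}
Put $n=2b+t+2$. Our assumption says that $n\le2t+7=\dim|T|$.

Let $X$ be a Lefschetz fibration. For a union $L$ of lines lying in distinct smooth fibers, set
\[X(L)=\Proj_{\P^1}\bigoplus_{m\ge0}\vp_*\bigl(\mc I_L^{2m}(mH)\bigr).\]

\begin{lem}\label{lem:twist}
$X(L)$ is a Lefschetz fibration with the same coverings as $X$. As $L$ runs over the general unions of $n$ lines, the $X(L)$ fill a non-empty open subset of the locus of Lefschetz fibrations with these coverings.
\end{lem}
\begin{proof}
Let $l\subset L$ be a line over $p$. Trivialize $X$ as $S\times\Delta$ over a disc around $p$, and let $s$ be an affine coordinate on $\P^1$. The toric divisor $l\subset S$ corresponds to a cocharacter $\lambda_l$. The section of $-mK_S$ of weight $\chi$ vanishes along $l$ to order $m+\langle\chi,\lambda_l\rangle$, which lies between $0$ and $2m$. So the $m$-th piece of the above algebra is generated by these sections, multiplied by $(s-p)^{m-\langle\chi,\lambda_l\rangle}$. Hence $X(L)$ is obtained by regluing $X$ near each such $p$ with $\lambda_l(s-p)^{\pm1}$. This proves the first assertion. It also shows that $X$ and $X(L)$ have the same sheaf $\mc L$.

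Let $\xi_l$ be the vector field that generates $\lambda_l$. If we move $l$, the Kodaira--Spencer class of $X(L)$ is the class in $H^1(\mc L)$ of the principal part $\pm\xi_l/(s-p)$. Under Serre duality, it pairs with $\omega\in H^0(\mc L^\vee\otimes\Omega_{\P^1})$ to the value of $\pm\omega(\xi_l)/ds$ at $p$. The vector fields of the six lines span $\mc L\otimes\C(p)$. So this pairing is non-zero when $\omega\ne0$ and $l$ is general.

By Lemma \ref{lem:h1} and induction, the classes of $n$ general lines form a basis of $H^1(\mc L)$. By \eqref{eq:T1}, this is the tangent space of the locus with fixed coverings.
\end{proof}

Consider the triples $(f,T,\Xi)$, where $f$ and $T$ are as in Lemma \ref{lem:std} and are general, and $\Xi$ is a general divisor of degree $n$ on $B\times_{\P^1}T$. They form an irreducible variety. The divisor $\Xi$ specifies a union $L$ of $n$ lines in $X_{f,T}$. This works in families, because the discriminant of the quadric fibration in Lemma \ref{lem:std} is a constant multiple of $f$. By Lemma \ref{lem:twist}, the family $X_{f,T}(L)$ dominates $\mc M_{b,t}$. It remains to show that the variety of triples is unirational. We choose a triple in three steps.

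First choose $f$ and the image $\Xi_B\subset B$ of $\Xi$. The tuples $(f,p_0,\dots,p_b)$ with $p_i\in B$ form a rational variety, since passing through given points imposes affine linear conditions on $f$. The linear systems $|p_1+\dots+p_b+(n-b)p_0|$ form a projective bundle over it. By Jacobi inversion, this bundle dominates the space of pairs $(f,\Xi_B)$.

Next choose a lift of $\Xi_B\to\P^1$ to $\F$. On an affine chart, it is given by a polynomial of degree less than $n$.

Finally choose $T$ through the image of this lift. As $n\le\dim|T|$, a general $T$ with $n$ general points on it gives $n$ general points of $\F$. So a general triple arises in this way, and the choices of $T$ form a projective space. Hence $\mc M_{b,t}$ is unirational. \bbox

\subsection{Unirationality for $2b\ge t+6$}\label{ss:uni2}
Put $\beta=b+1$ and $\tau=t+2$.

Let $T\to\P^1$ be a simply branched triple covering, possibly disconnected, with $2\tau$ branch points. Let $\mc E$ be a vector bundle of rank two and degree $e$ on $T$. We define a vector bundle $\mc V(\mc E)$ of rank $8$ on $\P^1$. Over a point with distinct preimages $p_1,p_2,p_3$, its fiber is $\mc E_{p_1}\otimes\mc E_{p_2}\otimes\mc E_{p_3}$.

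Near a branch point, $T$ is the disjoint union of $\{y^2=s\}$ and a disc. Choose frames $u_0,u_1$ and $v_0,v_1$ of $\mc E$ on these two pieces, and denote conjugation under $y\mapsto-y$ by a bar. As a frame of $\mc V(\mc E)$ we take the products of $v_0,v_1$ with
\begin{equation}\label{eq:frame}
x_0=u_0\bar u_0,\quad x_1=\frac{u_0\bar u_1+u_1\bar u_0}{2},\quad x_2=u_1\bar u_1,\quad z=\frac{u_0\bar u_1-u_1\bar u_0}{2y}.
\end{equation}
These four elements generate the invariant part of $y^{-1}\mc E\otimes\ol{\mc E}$. So the definition does not depend on the frames, and it makes sense in families.

Let $\Sigma(\mc E)\subset\P(\mc V(\mc E))$ be the closure of the family of Segre varieties $(\P^1)^3$, and $\xi$ its tautological class. Near a branch point,
\[\Sigma(\mc E)=\{x_1^2-x_0x_2=sz^2\}\times\P^1.\]
Thus $\Sigma(\mc E)$ is smooth with integral fibers. It has Picard rank two if $T$ is connected. Tensoring $\mc E$ by a line bundle of degree $j$ replaces $\mc V(\mc E)$ by $\mc V(\mc E)(j)$.

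\begin{lem}\label{lem:V}\leavevmode
\begin{enumerate}
\item Every Lefschetz fibration is a member of $|\xi|$ on some $\Sigma(\mc E)$.
\item If $X\in|\xi|$ is a sextic del Pezzo fibration of type $(b,t)$, then $e=\beta-\tau$, and there is an exact sequence
\begin{equation}\label{eq:V}
0\to\mc O_{\P^1}\to\mc V(\mc E)\to\vp_*\mc O_X(H+(b-1)F)\to0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) A smooth fiber is a hyperplane section of the product of the bases of its three conic pencils. These bases form a $\P^1$-bundle on the part of $T$ over $U$. Near a critical value, the models (I) and (II) present $X$ as a hyperplane section of $\Sigma(\mc O^{\oplus2})$. On the smooth fibers this embedding is again given by the conic pencils. So the $\P^1$-bundles glue to a bundle $\P(\mc E)$ on $T$, and $X$ is a divisor of class $\xi+jF$ on $\Sigma(\mc E)$. After twisting $\mc E$, we have $j=0$.

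(2) Let $\mc N=\Nm(\det\mc E)$, a line bundle of degree $e$, and let $\Delta$ be the branch divisor. Two of the eight frame vectors have $y$ in the denominator. Hence $\det\mc V(\mc E)=\mc N^4(\Delta)$, and
\begin{equation}\label{eq:degV}
\deg\mc V(\mc E)=4e+2\tau.
\end{equation}
Away from $\Delta$, the square of $\omega_{\Sigma/\P^1}(2\xi)$ is canonically the pull-back of $\mc N^2$. Near $\Delta$, put $w=u_1/u_0$. On the chart $x_0=1$ we have $dw\wedge d\bar w=2y\,dx_1\wedge dz$. So this square is globally the pull-back of $\mc N^2(\Delta)$, and $K_{\Sigma/\P^1}=-2\xi+(e+\tau)F$. By adjunction,
\[\xi|_X=H+(e+\tau-2)F.\]
The direct image of $\mc O_X(\xi)$ is $\mc V(\mc E)/\mc O_{\P^1}$. By \eqref{eq:inv} and \eqref{eq:RR}, its degree is $7(e+\tau)-3\beta-2\tau$. Comparing with \eqref{eq:degV} gives $e+\tau=\beta$, and \eqref{eq:V} follows.
\end{proof}

\begin{lem}\label{lem:ample}
If $\tau\ge2$ and $2\beta\ge\tau+6$, then there is a pair $(T,\mc E)$ such that $T$ is connected with $2\tau$ branch points, $e=\beta-\tau$, and $\mc V(\mc E)$ is ample.
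\end{lem}
\begin{proof}
\textit{Step 1.} Let $X$ be a member of No.~9, which has type $(1,2)$. The exceptional divisor of $\vp^+$ has class $3H-2F$ on $X$ \cite[TABLE~2]{Fuk17}, and it does not move. So $H-F$ is not effective. As $h^0(H)=7$, the rank $7$ bundle $\vp_*\mc O_X(H)$ is trivial. By \S\,\ref{ss:B} and Proposition \ref{prop:lef}, we may take $X$ to be Lefschetz. Lemma \ref{lem:V} then gives a pair with $(\tau,e)=(4,-2)$ and $\mc V(\mc E)$ trivial.

Pulling back by a general map $\P^1\to\P^1$ of degree $m\ge1$, we get a pair with $T$ connected, $(\tau,e)=(4m,-2m)$ and $\mc V(\mc E)$ trivial. For $m=0$ we take the trivial covering and the trivial bundle.

\textit{Step 2.} Given a pair with $\mc V(\mc E)$ nef, we raise $\tau$ by one and keep $e$ and the nefness. Take a small disc without branch points, with coordinate $s$, and trivialize $\mc E$ over it. Replace two of the three sheets by $\{y^2=s^2-\e\}$, carrying the trivial bundle. For small $\e$, we glue along the boundary annulus by $y=\pm s\sqrt{1-\e/s^2}$.

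The frame \eqref{eq:frame} defines a holomorphic family of vector bundles $\mc V_\e$ on $\P^1$. For $\e\ne0$, $\mc V_\e$ is the bundle of the new pair, which has two more branch points. For $\e=0$ we have $y=s$, so $\mc V_0$ contains $\mc V(\mc E)$ with colength two. Hence $\mc V_0$ is nef, and so is $\mc V_\e$ for small $\e$. By \eqref{eq:degV}, $e$ is unchanged.

\textit{Step 3.} Write $\tau=4m+j$ with $0\le j\le3$. Apply Step 2 to the pair of Step 1, $j$ times. If $m=0$, then $j\ge2$, and we choose the sheets so that $T$ becomes connected. Twisting by a line bundle of degree one now gives a pair with $\mc V(\mc E)$ ample and $e=2-2m$.

By assumption $\beta-\tau\ge3-2m-j/2$, so the integer $\beta-\tau$ is at least $2-2m$. Enlarging $\mc E$ by an elementary modification at a general point raises $e$ by one and enlarges $\mc V(\mc E)$. This preserves ampleness, so we can reach $e=\beta-\tau$.
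\end{proof}

Now assume $2b\ge t+6$, that is, $2\beta\ge\tau+6$. For the pair of Lemma \ref{lem:ample}, $\xi$ is very ample. A general $X\in|\xi|$ is smooth, and $\rho(X)=2$ by the Lefschetz theorem. By Lemma \ref{lem:V}~(2), it has type $(b,t)$ and satisfies
\[H^1(X,H+(b-1)F)=0.\]
By Proposition \ref{prop:irr}, this vanishing holds for a general member of $\mc M_{b,t}$. So Lemma \ref{lem:V} shows that a general member is given by a triple $(T,\mc E,\sigma)$ with $H^1(\mc V(\mc E))=0$ and $\sigma\in H^0(\mc V(\mc E))$.

These triples form a vector bundle over an open substack of the stack of pairs $(T,\mc E)$ with $T$ connected of genus $t$ and $e=\beta-\tau$. The stack of pairs is smooth with irreducible fibers over the Hurwitz space, so it is irreducible. It suffices to dominate it by a rational variety.

The curves $T\subset\F$ with points $p_0,\dots,p_t$ form a rational variety, because $t+1\le\dim|T|$. For a fixed large $N$, a general $\mc E$ is an extension
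\[0\to\mc O_T(-Np_0)\to\mc E\to\mc O_T\bigl(p_1+\dots+p_t+(e-t+N)p_0\bigr)\to0\]
for general points $p_i$. These extensions form a vector bundle over the rational variety. Hence $\mc M_{b,t}$ is unirational. \bbox

\medskip
Together with Lemma \ref{lem:inf}, Proposition \ref{prop:irr} and \S\,\ref{ss:uni1}, this proves Theorem \ref{thm:moduli}. The classes of TABLE \ref{table:B} are dense and open in the stacks $\mc M_{b,t}$, so they are unirational. The classes of TABLE \ref{table:A} were treated in Proposition \ref{prop:A3irr} and \S\,\ref{ss:A1}. The proof of Theorem \ref{thm:main} is complete.

\subsection{Cases (B-i-2) and (B-i-3)}
We prove Theorem \ref{thm:CM}. Put $V=V(g)$ and $X^+=\Bl_CV$, and let $E$ be the exceptional divisor. In this subsection, $H=-K_{X^+}$. We have $\Pic X^+=\Z H\oplus\Z E$ and
\[k=H^3=2g-14,\qquad H^2.E=6,\qquad H.E^2=0.\]
Set $A=2H-E$ if $g=10$, and $A=3H-E$ if $g=9$. Then $H^2.A=6$ and $H.A^2=0$.

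The surface $E$ is $\P(\mc N)$, where $\mc N$ is the normal bundle of $C$, of degree $6$, and $H|_E$ is the tautological class. The flopping curves are rational, so none of them lies on $E$. Hence $\mc N$ is ample, $H^1(\Sym^m\mc N)=0$ and $h^0(\Sym^m\mc N)=3m(m+1)$ for $m\ge1$.

\begin{lem}\label{lem:quartic}
If $g=9$, then $|H|$ is free and maps $X^+$ onto a quartic in $\P^4$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:antican}~(1) and inversion of adjunction, a general member of $|H|$ and its image in $V$ are K3 surfaces with Du Val singularities. Let $S$ be their minimal resolution. Since $H^1(\mc O_{X^+})=0$, it suffices to show that $|H_S|$ is free and birational.

If not, then by \cite{SD74} there is a class $f$ on $S$ with $f^2=0$ and $H_S.f\in\{1,2\}$. Doubling $f$ if necessary, we may assume $H_S.f=2$. Both $f$ and $H_S-f$ then have square zero and at least two sections. As $-K_V.H_S=10$, one of them has degree at most $5$ on $V$. It cuts out a pencil of degree at most $5$ on a smooth curve section of $V$. But $V$ is a linear section of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$ \cite{Muk95}, whose smooth curve sections have no $g^1_5$ \cite[Theorem~A]{Muk10}.
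\end{proof}

\begin{lem}\label{lem:pencil}
$h^0(X^+,A)\ge2$.
\end{lem}
\begin{proof}
If $g=10$, then $h^0(2H)=20$ and $h^0(2H|_E)=18$, which proves the claim.

Let $g=9$. By Lemma \ref{lem:quartic}, it is enough to show that, for any five sections of $\mc N$, the map
\[\Sym^3\C^5\to H^0(\Sym^3\mc N)\]
has kernel of dimension at least $2$. The source has dimension $35$ and the target has dimension $36$. The elliptic curves with an ample bundle of rank $2$ and degree $6$ and five sections form an irreducible family. By semicontinuity, we may assume that these data are general.

Then $\mc N$ is a sum of two line bundles of degree $3$, and $\P(\mc N)\to\P^4$ is a general projection of a smooth sextic scroll in $\P^5$. By the double point formula, the image has $(36-60+30)/2=3$ double points. A cubic form on $\P^4$ takes the same value at the two preimages of each of them. These three conditions on $H^0(\Sym^3\mc N)$ are independent. Indeed, take a section of $\mc N$ that separates the two preimages of one double point, and multiply it by general linear forms vanishing at the other two. So the rank of the map is at most $33$.
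\end{proof}

Write $|A|=|M|+N$, where $N$ is the fixed part and $M\sim xH+yE$ is non-zero. Then
\[0\le k\,H.M^2=(H^2.M)^2-36y^2.\]
Suppose that $N\ne0$. Since $|mH|$ contracts no divisor, we have $0<H^2.M<6$. This forces $y=0$, $g=9$, $M\sim H$ and $N\sim2H-E$. Now $H^2.N=2$, and every prime divisor has positive even degree, so $N$ is prime. By Lemma \ref{lem:quartic} and Bertini's theorem, it cuts an integral curve on a smooth K3 surface in $|H|$. The self-intersection of this curve is $H.N^2=-8$, which is impossible.

So $|A|$ has no fixed part. Let $X$ be the flop of $X^+$. As $H.A^2=0$, the base curves of $|A|$ on $X$ are flopped curves. The divisor $A$ is positive on these, because $E$ is positive on the flopping curves of $X^+$. Hence $A$ is nef on $X$, and it is semi-ample by the base point free theorem. Since $H.A^2=0$, it defines a fibration onto $\P^1$. The class $A$ is primitive, so it is the class of a fiber, and the degree of the fibration is $H^2.A=6$. \bbox

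\end{document}
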